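# Maxwell–Stefan diffusion and the dusty gas model as rigorous limits of a non-ideal multi-temperature mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-isothermal Maxwell–Stefan and dusty gas equations can be obtained from a Hamiltonian theory in which every constituent has its own velocity and temperature. For non-ideal mixtures this passage has so far been formal. We prove it for any number of charged, heat-conducting constituents and any stable free energy. If the relaxation time $\tau$ is small, the detailed equations have a classical solution on any time interval on which the reduced solution is uniformly smooth. The two solutions differ by $O(\tau^2)$, and this order is optimal. The data need not be close to a homogeneous state. The detailed equations have in general no Friedrichs symmetrizer, and the proof rests on a nonlocal correction of the energy. The result corrects the drift law of the earlier one-momentum reduction and adds a bulk viscosity to it. Finally, we determine the Soret coefficient of the theory, show that it requires no temperature difference between the constituents, and express the bulk viscosity through the heats of transport.

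## 1 Introduction

The Maxwell–Stefan equations [2] and the dusty gas model [3] balance thermodynamic forces against friction. Both presuppose that the constituents have lost their relative inertia and share one temperature. How large is the error of this assumption? Does anything of the separate temperatures remain after they have relaxed?

Vágner, Pavelka, Fuhrmann and Klika [1] approached these questions from Hamiltonian mechanics. They reduced a binary mixture with two momenta and two entropies by maximum-entropy arguments. This gave non-isothermal Maxwell–Stefan and dusty gas equations, and a Soret effect caused by the non-additive part of the free energy. The reductions come without error estimates, and their variants lead to different equations.

The known reductions can be sorted by the detailed model from which they start:

- **No thermal variable, additive energy.** The limit is proved in [4, 5]. Huo, Jüngel and Tzavaras [5] point out that additivity is essential for their argument.
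- **One evolving temperature.** Formal reductions for general free energies are given in [6, 7]. The expansion is validated in [8] by relative entropy, a method that compares given solutions.
- **Several temperatures.** Formal expansions produce a dynamical pressure [9, 10]. Non-additive models are formulated in [1] and by Bothe and Ruggeri [11], who explicitly leave well-posedness and convergence aside.
- **Several temperatures, arbitrary stable free energy.** Existence and a sharp error bound are the subject of the present paper.

Related theorems concern dilute Boltzmann gases near a homogeneous state [12] and a single fluid with a relaxing internal energy [13]. The general theory of relaxation limits [14, 15] needs a Friedrichs symmetrizer, which a non-ideal mixture in general does not have (Appendix A).

We follow Yong's strategy [14] of constructing an approximate solution and proving its stability. The additional ingredient is a correction of the energy that removes a loss of derivatives and is compatible with stiff friction and heat exchange. It is akin to the symbolic symmetrizers of multilayer shallow-water systems [16, 17].

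Section 2 states the detailed model. Sections 3 and 4 derive the one-momentum and dusty gas equations, and Section 5 proves their validity. Section 6 draws the consequences for the Soret coefficient.

## 2 Hamiltonian evolution of mixtures with friction and heat exchange

### 2.1 Evolution equations

Consider constituents $\alpha=0,\dots,N$ on the torus $\mathbb T^3$, with densities $\rho_\alpha$, velocities $\mathbf v_\alpha$, temperatures $T_\alpha$ and specific charges $q_\alpha$. A free energy density $f(\boldsymbol\rho,\mathbf T)$ defines

$$\mu_\alpha=\frac{\partial f}{\partial\rho_\alpha},\quad s_\alpha=-\frac{\partial f}{\partial T_\alpha},\quad \varepsilon=f+\sum_\alpha T_\alpha s_\alpha,\quad p=\sum_\alpha\rho_\alpha\mu_\alpha-f .$$

With $D_\alpha=\partial_t+\mathbf v_\alpha\cdot\nabla$, the equations are

$$\partial_t\rho_\alpha+\operatorname{div}(\rho_\alpha\mathbf v_\alpha)=0,\tag{2.1a}$$

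$$\rho_\alpha D_\alpha\mathbf v_\alpha+\mathbf d_\alpha=-\frac1\tau\sum_\beta\zeta_{\alpha\beta}(\mathbf v_\alpha-\mathbf v_\beta),\tag{2.1b}$$

$$T_\alpha\big(\partial_ts_\alpha+\operatorname{div}(s_\alpha\mathbf v_\alpha)\big)=\tau\operatorname{div}(\lambda_\alpha\nabla T_\alpha)+\frac1\tau\sum_\beta\Big[K_{\alpha\beta}(T_\beta-T_\alpha)+\chi_{\alpha\beta}\zeta_{\alpha\beta}|\mathbf v_\alpha-\mathbf v_\beta|^2\Big].\tag{2.1c}$$

The driving forces are

$$\mathbf d_\alpha=\rho_\alpha\nabla\mu_\alpha+s_\alpha\nabla T_\alpha+q_\alpha\rho_\alpha\nabla\varphi,$$

and $-\epsilon_0\Delta\varphi$ equals $\sum q_\alpha\rho_\alpha$ minus its mean. The small parameter $\tau$ plays the role of a Knudsen number.

The coefficients $\zeta_{\alpha\beta}=\zeta_{\beta\alpha}$, $K_{\alpha\beta}=K_{\beta\alpha}$ and $\lambda_\alpha$ are positive. The shares of frictional heat satisfy $\chi_{\alpha\beta}\ge0$ and $\chi_{\alpha\beta}+\chi_{\beta\alpha}=1$. All coefficients, and $f$, are smooth functions of $(\boldsymbol\rho,\mathbf T)$.

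The electrostatic model of [1] is the binary case with $\chi_{\alpha\beta}=T_\alpha/(T_\alpha+T_\beta)$, after a factor $2T_\alpha T_\beta/(T_\alpha+T_\beta)$ is absorbed in $K_{\alpha\beta}$. There Fourier's law is added after the reduction. We include it on the detailed level, and our proof uses it.

We treat two settings together. In a **free mixture** all constituents move. In a **dusty gas** constituent $0$ is clamped: $\rho_0$ is a constant parameter, $\mathbf v_0=0$, and (2.1b) is dropped for $\alpha=0$. The dust keeps its own temperature.

The only structural assumption on $f$ is thermodynamic stability,

$$\mathsf H=f_{\boldsymbol\rho\boldsymbol\rho}>0,\qquad \mathsf C=-f_{\mathbf T\mathbf T}>0 .\tag{2.2}$$

It is required at the states $T_0=\dots=T_N=\theta$, with $(\boldsymbol\rho,\theta)$ in an open convex set $\mathcal O$ of positive densities and temperatures.

### 2.2 Slow and fast state variables

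Let $e=\varepsilon+\frac12\sum\rho_\alpha|\mathbf v_\alpha|^2$. Equations (2.1) imply

$$\partial_te+\operatorname{div}\sum_\alpha\Big[\big(\rho_\alpha\mu_\alpha+T_\alpha s_\alpha+\tfrac12\rho_\alpha|\mathbf v_\alpha|^2\big)\mathbf v_\alpha-\tau\lambda_\alpha\nabla T_\alpha\Big]=-\sum_\alpha q_\alpha\rho_\alpha\mathbf v_\alpha\cdot\nabla\varphi\tag{2.3a}$$

and, in the free mixture,

$$\partial_t\sum_\alpha\rho_\alpha\mathbf v_\alpha+\operatorname{div}\sum_\alpha\rho_\alpha\mathbf v_\alpha\otimes\mathbf v_\alpha+\nabla p=-\sum_\alpha q_\alpha\rho_\alpha\nabla\varphi .\tag{2.3b}$$

These balances contain no factor $1/\tau$. We therefore split the state $U=(y,z)$ into

$$y=\Big(\boldsymbol\rho,\ \sum_\alpha\rho_\alpha\mathbf v_\alpha,\ e\Big),\qquad z=(\mathbf z_\alpha,\ T_\alpha-T_0)_{\alpha\ge1},\qquad \mathbf z_\alpha=\mathbf v_\alpha-\mathbf v_0,$$

omitting the momentum in the dusty gas. By (2.2), $\varepsilon$ increases strictly with the common temperature. Hence $U$ is a coordinate system near every compact set of states with $z=0$.

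In these coordinates (2.1) reads

$$\partial_tU+A_j(U)\partial_jU+F_j(U)\partial_j\varphi=\tau B(U)\operatorname{div}(\lambda\nabla\mathbf T)-\frac1\tau\big(0,\Gamma(U)z\big).\tag{2.4}$$

The coefficients are smooth, $j$ is summed, and $\lambda\nabla\mathbf T$ stands for $(\lambda_\alpha\nabla T_\alpha)_\alpha$. The last term has this form because friction and heat exchange conserve $y$ and vanish at $z=0$.

## 3 Reduction to Classical Irreversible Thermodynamics

This section and the next identify the reduced equations. Their validity is proved in Section 5.

### 3.1 One-temperature thermodynamics

A circle denotes evaluation at $T_0=\dots=T_N=\theta$. In particular, $s^\circ_\alpha(\boldsymbol\rho,\theta)$ are the reduced partial entropies of [1], and $s^\circ=\sum s_\alpha^\circ$. Transport coefficients in the reduced equations are evaluated at the same state. Define

$$c_\alpha=\theta\frac{\partial s_\alpha^\circ}{\partial\theta},\qquad b_\alpha=s_\alpha^\circ-\sum_\beta\rho_\beta\frac{\partial s_\alpha^\circ}{\partial\rho_\beta},\qquad g_\alpha=b_\alpha-\frac{b}{c_V}c_\alpha,\tag{3.1}$$

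where $c_V=\sum c_\alpha>0$ and $b=\sum b_\alpha$. Then $\sum g_\alpha=0$. The symmetry of the second derivatives of $f$ gives

$$c_\alpha=(\partial\varepsilon/\partial T_\alpha)^\circ,\qquad b_\alpha=(\partial p/\partial T_\alpha)^\circ .$$

### 3.2 Diffusion velocities and temperature differences

In the free mixture, the slow variables determine $\rho=\sum\rho_\alpha$, the barycentric velocity $\mathbf v$, and $\theta$ through $e=\varepsilon^\circ+\frac12\rho|\mathbf v|^2$. Write

$$\mathbf v_\alpha=\mathbf v+\tau\mathbf w_\alpha,\quad T_\alpha=\theta+\tau\vartheta_\alpha+O(\tau^2),\qquad \sum_\alpha\rho_\alpha\mathbf w_\alpha=0,\quad\sum_\alpha c_\alpha\vartheta_\alpha=0 .\tag{3.2}$$

The two constraints express that momentum and energy are unchanged.

With $D=\partial_t+\mathbf v\cdot\nabla$, the slow balances give, up to $O(\tau)$,

$$D\rho_\alpha=-\rho_\alpha\operatorname{div}\mathbf v,\qquad \rho D\mathbf v=-\sum_\beta\mathbf d^\circ_\beta,\qquad c_VD\theta=-\theta b\operatorname{div}\mathbf v .\tag{3.3}$$

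Hence $Ds_\alpha^\circ+s_\alpha^\circ\operatorname{div}\mathbf v=g_\alpha\operatorname{div}\mathbf v+O(\tau)$. Equations (2.1b) and (2.1c) thus hold up to $O(\tau)$ if

$$\sum_\beta\zeta_{\alpha\beta}(\mathbf w_\alpha-\mathbf w_\beta)=-\mathbf d_\alpha^\circ+\frac{\rho_\alpha}{\rho}\sum_\beta\mathbf d_\beta^\circ,\tag{3.4a}$$

$$(\mathsf K\vartheta)_\alpha:=\sum_\beta K_{\alpha\beta}(\vartheta_\alpha-\vartheta_\beta)=-\theta g_\alpha\operatorname{div}\mathbf v .\tag{3.4b}$$

Both matrices are symmetric, with kernel spanned by $(1,\dots,1)$, and both right-hand sides sum to zero. With the constraints (3.2), the solutions are therefore unique.

The first-order change of pressure is $\tau\sum b_\alpha\vartheta_\alpha=\tau\sum g_\alpha\vartheta_\alpha=-\tau\eta\operatorname{div}\mathbf v$, where

$$\eta=\theta\,g\cdot\mathsf K^{+}g\ge0\tag{3.5}$$

and $\mathsf K^+$ is the pseudoinverse. This is the dynamical pressure of Gouin and Ruggeri [9], here for an arbitrary free energy.

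### 3.3 Reduced equations

Substituting (3.2) into (2.1a) and (2.3), and dropping terms of order $\tau^2$, gives

$$\partial_t\rho_\alpha+\operatorname{div}\big(\rho_\alpha(\mathbf v+\tau\mathbf w_\alpha)\big)=0,\tag{3.6a}$$

$$\partial_t(\rho\mathbf v)+\operatorname{div}(\rho\mathbf v\otimes\mathbf v)+\nabla P=-\sum_\alpha q_\alpha\rho_\alpha\nabla\varphi,\tag{3.6b}$$

$$\partial_te+\operatorname{div}\Big[(e+P)\mathbf v+\tau\sum_\alpha(\rho_\alpha\mu^\circ_\alpha+\theta s^\circ_\alpha)\mathbf w_\alpha-\tau\Lambda\nabla\theta\Big]=-\sum_\alpha q_\alpha\rho_\alpha(\mathbf v+\tau\mathbf w_\alpha)\cdot\nabla\varphi .\tag{3.6c}$$

Here $P=p^\circ-\tau\eta\operatorname{div}\mathbf v$ and $\Lambda=\sum\lambda_\alpha$. For $\eta=0$ these equations have the form found in [6, 7] from one-temperature models. The Gibbs relation yields the entropy balance

$$\partial_ts^\circ+\operatorname{div}(s^\circ\mathbf v+\tau\mathbf J_s)=\frac\tau\theta\Big[\eta(\operatorname{div}\mathbf v)^2+\frac\Lambda\theta|\nabla\theta|^2+\sum_{\alpha<\beta}\zeta_{\alpha\beta}|\mathbf w_\alpha-\mathbf w_\beta|^2\Big],\tag{3.7}$$

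with $\mathbf J_s=\sum s^\circ_\alpha\mathbf w_\alpha-\Lambda\nabla\theta/\theta$.

Let $\tilde\mu_\alpha=\mu^\circ_\alpha+q_\alpha\varphi$. By (3.4a), the fluxes $J=((\rho_\alpha\mathbf w_\alpha)_{\alpha\ge1},\mathbf J_s)$ are linear in the forces $\mathcal X=(\nabla(\tilde\mu_\alpha-\tilde\mu_0),\nabla\theta)$, say $J=-\mathsf L\mathcal X$. For two sets of forces,

$$-J\cdot\mathcal X'=\sum_{\alpha<\beta}\zeta_{\alpha\beta}(\mathbf w_\alpha-\mathbf w_\beta)\cdot(\mathbf w'_\alpha-\mathbf w'_\beta)+\frac\Lambda\theta\nabla\theta\cdot\nabla\theta'.\tag{3.8}$$

The Onsager matrix $\mathsf L$ is thus symmetric and positive definite.

### 3.4 Comparison with the dynamic MaxEnt reduction

For two constituents $a,b$, the right-hand side of (3.4a) is $(\rho_a\mathbf d_b^\circ-\rho_b\mathbf d^\circ_a)/\rho$. The drift law of [1, Sec. 4] has instead $\frac12(\mathbf d^\circ_b-\mathbf d^\circ_a)$, plus a term of order $\tau$. The difference is

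$$\frac{\rho_a-\rho_b}{2\rho}(\mathbf d^\circ_a+\mathbf d^\circ_b).$$

It is of leading order whenever $\rho_a\ne\rho_b$ and the mixture accelerates. The theorem below shows that solutions of (2.1) follow (3.4a).

The additional momentum flux in [1] converts the mean $\frac12(\mathbf v_a+\mathbf v_b)$ used there into the barycentric velocity. It therefore does not appear in (3.6b).

## 4 Dusty gas limit

With clamped dust all velocities are small, $\mathbf v_\alpha=\tau\mathbf w_\alpha$, and the slow variables evolve on the time scale $1/\tau$. Every term of (2.1c) other than the heat exchange is then $O(\tau)$, so $\vartheta_\alpha=0$. In the time $t'=\tau t$ the reduced equations are

$$\partial_{t'}\rho_\alpha+\operatorname{div}(\rho_\alpha\mathbf w_\alpha)=0,\tag{4.1a}$$

$$\partial_{t'}\varepsilon^\circ+\operatorname{div}\Big[\sum_{\alpha\ge1}(\rho_\alpha\mu^\circ_\alpha+\theta s^\circ_\alpha)\mathbf w_\alpha-\Lambda\nabla\theta\Big]=-\sum_{\alpha\ge1} q_\alpha\rho_\alpha\mathbf w_\alpha\cdot\nabla\varphi,\tag{4.1b}$$

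$$\zeta_{\alpha0}\mathbf w_\alpha+\sum_{\beta\ge1}\zeta_{\alpha\beta}(\mathbf w_\alpha-\mathbf w_\beta)=-\mathbf d^\circ_\alpha,\qquad\alpha\ge1 .\tag{4.1c}$$

This is a non-isothermal dusty gas model of the type proposed in [1].

Identities (3.7) and (3.8) remain valid with $\mathbf v=\mathbf w_0=0$ and $\mathcal X=(\nabla\tilde\mu_\alpha,\nabla\theta)$. In the variables $(\boldsymbol\rho,s^\circ)$, the diffusion matrix is the product of $\mathsf L$ and the Hessian of $\varepsilon^\circ$. Both factors are symmetric and positive definite, so (4.1) is parabolic.

## 5 Validity of the reductions

Put $\omega=1$ for the free mixture and $\omega=\tau$ for the dusty gas. Let $\|\cdot\|_k$ be the norm of $H^k(\mathbb T^3)$. A solution of the reduced model, (3.4) with (3.6) or (4.1), determines slow variables $\bar y$ and the vector

$$z^{(1)}=(\mathbf w_\alpha-\mathbf w_0,\ \vartheta_\alpha-\vartheta_0)_{\alpha\ge1}.$$

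**Theorem.** *Fix an integer $k\ge4$, numbers $t_*,M>0$ and a compact set $\mathcal K\subset\mathcal O$. There are $\tau_0,c,C>0$ such that the following holds for $0<\tau\le\tau_0$.*

*Let $\bar y$ solve the reduced model for $0\le t\le t_*/\omega$, with $(\boldsymbol\rho,\theta)\in\mathcal K$. Assume that $\bar y$ and its derivatives with respect to $(\omega t,x)$ up to order $k+8$ are bounded by $M$. Take initial data with*

$$y(0)=\bar y(0),\qquad \|z(0)\|_{k+2}\le M\tau .$$

*Then (2.1) has a unique classical solution on the same time interval, and*

$$\|y(t)-\bar y(t)\|_k\le C\tau^2,\qquad \|z(t)-\tau z^{(1)}(t)\|_k\le C\big(\tau^2+\tau e^{-ct/\tau}\big).\tag{5.1}$$

Appendix B shows that any smooth initial state with values in $\mathcal O$ gives such a reduced solution, with $t_*$ and $M$ independent of $\tau$. The choice $z(0)=0$ is admissible. Below, the constants $c,C$ do not depend on $\tau$.

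### 5.1 Structure of the detailed equations

For a state function $\Phi$ and a tangent vector $V$ at $U$, write $\Phi[V]=\Phi'(U)V$, where $\Phi'$ is the derivative with respect to $U$. Define

$$S(V',V)=\sum_\alpha\big(\mu_\alpha[V']\rho_\alpha[V]+T_\alpha[V']s_\alpha[V]+\rho_\alpha\mathbf v_\alpha[V']\cdot\mathbf v_\alpha[V]\big).$$

The mixed derivatives of $f$ cancel, and the first two terms sum to $\boldsymbol\rho[V']\cdot\mathsf H\boldsymbol\rho[V]+\mathbf T[V']\cdot\mathsf C\,\mathbf T[V]$. Thus $S$ is symmetric and, for small $z$, positive definite. We need five properties.

**(i) Orthogonality.** The block $S^{yz}$ vanishes at $z=0$. Indeed, if $z[V']=0$, then $T_\alpha[V']$ and $\mathbf v_\alpha[V']$ do not depend on $\alpha$, and the latter vanishes in the dusty gas. If $y[V]=0$, then $\boldsymbol\rho[V]=0$, $\sum s_\alpha[V]=0$ and, in the free mixture, $\sum\rho_\alpha\mathbf v_\alpha[V]=0$. Hence $S(V',V)=0$.

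**(ii) Relaxation.** Linearizing the stiff terms of (2.1) at $z=0$ gives

$$S\big(V,(0,\Gamma z[V])\big)=\sum_{\alpha<\beta}\Big(\zeta_{\alpha\beta}\big|(\mathbf v_\alpha-\mathbf v_\beta)[V]\big|^2+\frac{K_{\alpha\beta}}\theta\big|(T_\alpha-T_\beta)[V]\big|^2\Big)\ge c\,|z[V]|^2 .$$

So $\Gamma(y,0)$ is invertible and $e^{-t\Gamma(y,0)}$ decays exponentially. Since frictional heating is quadratic, $\Gamma(y,0)$ does not couple velocities with temperatures.

**(iii) Conduction.** Conduction changes only the entropies. Therefore $S(V,B\psi)=\sum_\alpha T_\alpha[V]\psi_\alpha/T_\alpha$ for every $\psi\in\mathbb R^{N+1}$.

**(iv) Transport.** Put $\pi_\alpha[V]=\rho_\alpha\mu_\alpha[V]+s_\alpha T_\alpha[V]$. The left-hand sides of (2.1) give

$$\begin{aligned}S(V',A_jV)={}&\sum_\alpha v_\alpha^j\big(\mu_\alpha[V']\rho_\alpha[V]+T_\alpha[V']s_\alpha[V]+\rho_\alpha\mathbf v_\alpha[V']\cdot\mathbf v_\alpha[V]\big)\\&+\sum_\alpha\big(\pi_\alpha[V']v^j_\alpha[V]+v_\alpha^j[V']\pi_\alpha[V]\big).\end{aligned}$$

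Since $\mathbf v_\alpha=\mathbf v_0+\mathbf z_\alpha$, this is a symmetric form $\Sigma_j$ plus

$$\mathcal N_j(V',V)=\sum_\alpha z_\alpha^j\big(\mu_\alpha[V']\rho_\alpha[V]+T_\alpha[V']s_\alpha[V]\big).\tag{5.2}$$

For an additive free energy, $\mathcal N_j$ is symmetric too. In general it is not, and this is the main difficulty.

**(v) Dust.** In the dusty gas, the convective fluxes of $y$ and the electric power vanish at $z=0$. Hence the blocks $A_j^{yy}$ and $F_j^y$ vanish there, and by (i) so does $\Sigma_j^{yy}$.

### 5.2 Approximate solution

The residual $R$ of a function $\bar U$ is the left-hand side of (2.4) minus its right-hand side. We construct $\bar U=(\bar y,\bar z)$ with $\bar U(0)=U(0)$ and

$$\|\bar U\|_{k+2}\le C,\quad\|\bar z\|_{k+2}\le C\tau,\quad\int_0^{t_*/\omega}\|\partial_t\bar U\|_{L^\infty}\,dt\le C,\quad\int_0^{t_*/\omega}\|R\|_k\,dt\le C\tau^2 .\tag{5.3}$$

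Start from $\bar z=\tau z^{(1)}$. If $R^z=O(\tau^m)$ with $m\ge1$, add to $\bar z$ the correction

$$z'=-\tau\,\Gamma(\bar y,0)^{-1}R^z=O(\tau^{m+1}).$$

Because $\bar z=O(\tau)$, the stiff term changes by $-R^z+O(\tau^{m+1})$. All other terms change by $O(\tau^{m+1})$. Thus the new $R^z$, and the change of $R^y$, are $O(\tau^{m+1})$. Each correction costs two derivatives, and we use at most two corrections.

*Free mixture.* The starting state has the form (3.2). By (3.6) we have $R^y=O(\tau^2)$, and by (3.3) and (3.4) we have $R^z=O(\tau)$. One correction gives $R=O(\tau^2)$.

*Dusty gas.* The starting state has $\mathbf v_\alpha=\tau\mathbf w_\alpha$ and a common temperature $\theta+O(\tau^2)$. Each flux and source of $y$ carries a factor $\tau$, so (4.1) gives $R^y=O(\tau^3)$. The velocity part of $R^z$ is $O(\tau^2)$ by (4.1c), and its temperature part is $O(\tau)$.

By (ii), the first correction changes the velocities by $O(\tau^3)$ and the temperatures by $O(\tau^2)$. It therefore preserves $R^y=O(\tau^3)$ and gives $R^z=O(\tau^2)$. A second correction gives $R=O(\tau^3)$.

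In both cases we now have $\|R\|_k\le C\omega\tau^2$.

*Initial layer.* Let $\Gamma_0=\Gamma(\bar y(0),0)$, and add

$$z_L=e^{-t\Gamma_0/\tau}\big(z(0)-\bar z(0)\big),\qquad \|z_L\|_{k+2}\le C\tau e^{-ct/\tau}.$$

We have $\partial_tz_L+\Gamma_0z_L/\tau=0$ and $\Gamma(\bar U)-\Gamma_0=O(t+\tau)$. The residual therefore changes by $O((t+\tau)e^{-ct/\tau})$, whose time integral is $O(\tau^2)$. Also $\partial_t\bar U=O(\omega+e^{-ct/\tau})$. This proves (5.3).

It remains to show that $\|U-\bar U\|_k\le C\tau^2$.

### 5.3 Energy estimate

Write $\delta\Phi=\Phi(U)-\Phi(\bar U)$ and

$$X=\|\delta U\|_k,\qquad Z=\|\delta z\|_k+\tau\|\nabla\delta\mathbf T\|_k,\qquad a(t)=\omega+\|\partial_t\bar U\|_{L^\infty}.$$

We work on a time interval on which $X\le\tau$, so that $\|z\|_k\le C\tau$. Existence and regularity are supplied in Section 5.5. Call a term *harmless* if it is bounded by

$$C\big(aX^2+XZ+X\|R\|_k\big).$$

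In particular, $\tau X^2$ is harmless.

For multi-indices $|\gamma|\le k$ we use the standard estimates $\|\delta\Phi\|_k\le CX$ and $\|[\partial^\gamma,\phi]\psi\|_0\le C\|\phi\|_k\|\psi\|_{|\gamma|-1}$. They imply

$$\big\|\partial^\gamma\delta\Phi-\Phi[\partial^\gamma\delta U]\big\|_1\le CX,\tag{5.4}$$

because the derivative $\partial_j$ of this difference equals

$$[\partial^\gamma,\Phi']\partial_j\delta U+\partial^\gamma(\delta\Phi'\,\partial_j\bar U)-(\partial_j\Phi')\partial^\gamma\delta U .$$

Set $V=\partial^\gamma\delta U$ and $\mathbf j=\lambda\nabla\mathbf T-\bar\lambda\nabla\bar{\mathbf T}$. Subtracting the equations for $U$ and $\bar U$ gives

$$\partial_tV+A_j\partial_jV=-\frac1\tau\big(0,\partial^\gamma(\Gamma\delta z)\big)+\tau B\operatorname{div}\partial^\gamma\mathbf j+G-\partial^\gamma R,\tag{5.5}$$

where the coefficients are evaluated at $U$ and

$$\begin{aligned}G={}&-[\partial^\gamma,A_j]\partial_j\delta U+\tau[\partial^\gamma,B]\operatorname{div}\mathbf j\\&-\partial^\gamma\Big(\delta A_j\,\partial_j\bar U+\delta(F_j\partial_j\varphi)-\tau\,\delta B\operatorname{div}(\bar\lambda\nabla\bar{\mathbf T})+\big(0,\delta\Gamma\,\bar z/\tau\big)\Big).\end{aligned}$$

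We compute $\frac{d}{dt}\int S(V,V)$ term by term. The contribution of $R$ is harmless.

*Lower-order terms.* We have $\tau\|\mathbf j\|_k\le C(\tau X+Z)$ and $\|\nabla\delta\varphi\|_k\le CX$. Therefore

$$\|G^z\|_0\le C(X+Z),\qquad\|G^y\|_0\le C(\omega X+Z).$$

For the dusty gas the second bound uses (v): a state function vanishing at $z=0$ satisfies $\|\Phi\|_k\le C\tau$ and $\|\delta\Phi\|_k\le C(\tau X+Z)$, while $A_j^{yz}$ and $\delta A_j^{yz}$ multiply derivatives of $\delta z$ and $\bar z$. By (i),

$$\Big|\int S(V,G)\Big|\le CX\|G^y\|_0+C\big(\|\delta z\|_k+\tau X\big)\|G^z\|_0 .$$

This is harmless, since $\|\delta z\|_k\le\min(X,Z)$.

*Time derivative of $S$.* Equation (5.5) for $|\gamma|\le2$ and the embedding $H^2\subset L^\infty$ give

$$\|\partial_tU\|_{L^\infty}\le a+C\big(X+Z/\tau+\|R\|_k\big).\tag{5.6}$$

As $X\le\tau$, the term $X^2\|\partial_tU\|_{L^\infty}$ is harmless.

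*Relaxation.* By (i), (ii), the commutator estimate and Young's inequality, the stiff term contributes at most

$$-\frac c\tau\|\partial^\gamma\delta z\|_0^2+\frac C\tau\|\delta z\|_{|\gamma|-1}^2+CXZ .$$

The middle term is absent for $\gamma=0$.

*Conduction.* Use (iii) and integrate by parts. By (5.4), $\nabla T_\alpha[V]=\nabla\partial^\gamma\delta T_\alpha+O(X)$ in $L^2$. Likewise $\partial^\gamma\mathbf j_\alpha=\lambda_\alpha\nabla\partial^\gamma\delta T_\alpha+O(X)$. The contribution is at most $-c\tau\|\nabla\partial^\gamma\delta\mathbf T\|_0^2$ plus harmless terms.

*Transport.* The symmetric part gives $\int(\partial_j\Sigma_j)(V,V)$. This is $O(X^2)$ in the free mixture and, by (v), $O(\tau X^2+XZ)$ in the dusty gas. It is harmless in both cases.

There remains $-2\int\mathcal N_j(V,\partial_jV)$. Put $r=\boldsymbol\rho[V]=\partial^\gamma\delta\boldsymbol\rho$, so that $\mu[V]=\mathsf Hr+f_{\boldsymbol\rho\mathbf T}\mathbf T[V]$. In every term of (5.2) with a factor $\mathbf T[V]$, integrate by parts to remove the derivative from $\partial_jV$. Since $\|z\|_{W^{1,\infty}}\le C\tau$, such a term is at most $C\tau X(X+\|\nabla\delta\mathbf T\|_k)$, which is harmless. What is left is $-2I_\gamma$, where

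$$I_\gamma=\sum_\alpha\int(\mathsf Hr)_\alpha\,\mathbf z_\alpha\cdot\nabla r_\alpha .\tag{5.7}$$

For $|\gamma|=k$ this contains $k+1$ derivatives of the densities, which no dissipative term controls. Integration by parts does not remove them when $\mathsf H_{\alpha\beta}(\mathbf v_\alpha-\mathbf v_\beta)\neq0$.

### 5.4 Nonlocal correction of the energy

Let $\Pi=\nabla\Delta^{-1}\operatorname{div}$ be the orthogonal projection onto gradient fields. Define

$$\boldsymbol\psi_\alpha=\Pi\,\partial^\gamma\delta\mathbf v_\alpha,\qquad Y_\gamma=\sum_{\alpha\ge1}\int r_\alpha\,\mathbf z_\alpha\cdot\boldsymbol\psi_\alpha .\tag{5.8}$$

Then $|Y_\gamma|\le C\tau X^2$. We claim that

$$\frac{dY_\gamma}{dt}=I_\gamma+\text{harmless terms}.\tag{5.9}$$

First, the commutator $[\mathbf v_\alpha\cdot\nabla,\Pi]$ is bounded on $L^2$. The symbol $\hat\Pi(\xi)=\xi\otimes\xi/|\xi|^2$, with $\hat\Pi(0)=0$, satisfies $|\xi'|\,|\hat\Pi(\xi')-\hat\Pi(\xi)|\le C|\xi-\xi'|$. By Young's convolution inequality, the norm of the commutator is at most $C\sum_\xi|\xi||\hat{\mathbf v}_\alpha(\xi)|\le C\|\mathbf v_\alpha\|_k$.

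Next, take the differences of (2.1a), and of (2.1b) divided by $\rho_\alpha$, between $U$ and $\bar U$. Apply $\partial^\gamma$ to both and $\Pi$ to the second. Using (5.4) for $\mu_\alpha$, the identities $\Pi\nabla=\nabla$ and $\operatorname{div}\Pi=\operatorname{div}$, and the commutator bound, we obtain in $L^2$

$$D_\alpha r_\alpha=-\rho_\alpha\operatorname{div}\boldsymbol\psi_\alpha+O\big(X+\|R\|_k\big),\tag{5.10a}$$

$$D_\alpha\boldsymbol\psi_\alpha=-\nabla(\mathsf Hr)_\alpha+O\big(X+Z/\tau+\|R\|_k\big).\tag{5.10b}$$

The term $Z/\tau$ collects the friction and the temperature gradients.

Differentiate the $\alpha$-th integral in (5.8) along $D_\alpha$. The remainders in (5.10) are multiplied by factors of size $\tau X$, so they are harmless. The terms containing $\operatorname{div}\mathbf v_\alpha$ are $O(\tau X^2)$, and those containing $D_\alpha\mathbf z_\alpha$ are harmless by (5.6). Thus

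$$\frac{dY_\gamma}{dt}=-\sum_\alpha\int r_\alpha\,\mathbf z_\alpha\cdot\nabla(\mathsf Hr)_\alpha-\sum_\alpha\int\rho_\alpha\,\mathbf z_\alpha\cdot\boldsymbol\psi_\alpha\operatorname{div}\boldsymbol\psi_\alpha+\text{harmless terms}.$$

After integration by parts, the first term is $I_\gamma+O(\tau X^2)$. For the second, a gradient field satisfies

$$\boldsymbol\psi\operatorname{div}\boldsymbol\psi=\operatorname{div}\big(\boldsymbol\psi\otimes\boldsymbol\psi-\tfrac12|\boldsymbol\psi|^2\,\mathrm{Id}\big).$$

This identity is the reason for inserting $\Pi$. It moves the derivative onto $\rho_\alpha\mathbf z_\alpha$, so the second term is $O(\tau X^2)$. This proves (5.9).

### 5.5 Completion of the proof

Define

$$E=\sum_{|\gamma|\le k}h^{|\gamma|}\Big(\int S(\partial^\gamma\delta U,\partial^\gamma\delta U)+2Y_\gamma\Big).$$

Fix $h>0$ so small that each term $C\tau^{-1}\|\delta z\|^2_{|\gamma|-1}$ is absorbed by the dissipation of lower order. For small $\tau$, $E$ is equivalent to $X^2$. The integrals $I_\gamma$ cancel, and

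$$\frac{dE}{dt}+\frac c\tau Z^2\le C\big(aX^2+XZ+X\|R\|_k\big).$$

Now use $CXZ\le cZ^2/\tau+C'\tau X^2$ and $\tau\le a$. Since $E(0)=0$, Gronwall's inequality and (5.3) give

$$X(t)\le C\exp\Big(C\int_0^t a\Big)\int_0^t\|R\|_k\le C\tau^2 .\tag{5.11}$$

For small $\tau$ this improves the assumed bound $X\le\tau$, which therefore persists.

*Existence.* Add $\nu\Delta(U-\bar U)$, with $0<\nu\le\tau$, to the right-hand side of (2.4). By (iii), the matrix multiplying $\Delta U$ is then symmetric with respect to $S$, with eigenvalues at least $\nu$.

We use the standard theory of quasilinear parabolic systems [18, 19]. Such a system has a local solution in $C^0H^k\cap L^2H^{k+1}$, which continues as long as its $H^k$ norm stays bounded and its values stay in a compact set of admissible states. The smoothing term $\nabla\varphi$ does not affect this theory, and this regularity justifies the computations above.

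The added term contributes at most $-c\nu\|\nabla\delta U\|_k^2+C\nu X^2$ to the derivative of the first part of $E$. In (5.10) it produces terms of size $\nu\|\delta U\|_{k+1}$ in $H^{-1}$. It therefore adds $O(\nu\tau\|\delta U\|_{k+1}^2)$ to (5.9), which is absorbed for small $\tau$.

Hence (5.11) holds uniformly in $\nu$, and the regularized solutions exist up to $t_*/\omega$. For fixed $\tau$, their time derivatives are bounded in $H^{k-2}$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^0([0,t_*/\omega];C^2)$ as $\nu\to0$. The limit is a classical solution satisfying (5.11), and (5.1) follows.

*Uniqueness.* Repeat the estimate for $\gamma=0$, with $L^2$ norms in $X$ and $Z$, and with a second classical solution in place of $\bar U$. No commutators with $\partial^\gamma$ occur. Only two bounded spatial derivatives of the second solution are needed, and the constants may now depend on $\tau$. Since $R=0$, we obtain $dE/dt\le C_\tau E$, so $E=0$. ∎

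### 5.6 Optimality of the order

Take $z(0)=0$. For $t\le\tau$ the proof gives

$$z=\tau\big(z^{(1)}(t)-e^{-t\Gamma_0/\tau}z^{(1)}(0)\big)+O(\tau^2)=O(t+\tau^2).$$

Subtracting the two mass balances,

$$\partial_t(\rho_\alpha-\bar\rho_\alpha)=\tau\operatorname{div}(\rho_\alpha\mathbf w_\alpha)\big|_{t=0}+O(t+\tau^2).$$

At $t=\sigma\tau$, the density error is therefore $\sigma\tau^2\operatorname{div}(\rho_\alpha\mathbf w_\alpha)|_{t=0}+O(\sigma^2\tau^2+\tau^3)$. Fixing a small $\sigma$ shows that the order $\tau^2$ in (5.1) is attained whenever this divergence is not identically zero.

## 6 Soret coefficient and its relation to the bulk viscosity

### 6.1 Heats of transport

Consider a neutral free mixture at rest, with no diffusion fluxes. Then $\mathbf d_\alpha^\circ=0$ for every $\alpha$. In the convention $\nabla\rho_\alpha=-L_{\rho_\alpha T}\nabla\theta$ of [1], this gives

$$L_{\rho_\alpha T}=\sum_\beta(\mathsf H^{-1})_{\alpha\beta}\Big(\frac{\partial\mu_\beta^\circ}{\partial\theta}+\frac{s_\beta^\circ}{\rho_\beta}\Big).\tag{6.1}$$

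The full inverse of $\mathsf H$ appears because every chemical potential depends on all densities.

Formula (6.1) includes thermal expansion. To separate it, let $\hat s_\alpha=-\partial\mu_\alpha^\circ/\partial\theta$, taken at fixed pressure and composition, be the usual partial specific entropy. With $(\nabla\mu^\circ_\alpha)_\theta=\nabla\mu^\circ_\alpha+\hat s_\alpha\nabla\theta$, we have

$$\mathbf d^\circ_\alpha=\rho_\alpha\Big((\nabla\mu^\circ_\alpha)_\theta+Q_\alpha\frac{\nabla\theta}\theta\Big),\qquad Q_\alpha=\theta\Big(\frac{s_\alpha^\circ}{\rho_\alpha}-\hat s_\alpha\Big).\tag{6.2}$$

The $Q_\alpha$ are the heats of transport of classical irreversible thermodynamics [20]. The Gibbs–Duhem relation gives $\sum\rho_\alpha Q_\alpha=0$.

They depend neither on $\tau$ nor on $K_{\alpha\beta}$, and at rest $\vartheta_\alpha=0$ by (3.4b). The Soret effect proposed in [1] therefore survives arbitrarily fast heat exchange. It is caused by the way the entropy is divided among the moving constituents.

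### 6.2 Which heats of transport can occur?

Let a stable equilibrium free energy $f^\circ$ be given, together with any smooth functions $Q_\alpha(\boldsymbol\rho,\theta)$ satisfying $\sum\rho_\alpha Q_\alpha=0$. Define $s^\circ_\alpha$ by (6.2), so that $\sum s_\alpha^\circ=-\partial_\theta f^\circ$. With $T_m$ the arithmetic mean of the $T_\alpha$, set

$$f=f^\circ(\boldsymbol\rho,T_m)-\sum_\alpha s_\alpha^\circ(\boldsymbol\rho,T_m)(T_\alpha-T_m)-\frac \ell2\sum_\alpha(T_\alpha-T_m)^2 .$$

At equal temperatures, $f=f^\circ$, $\mathsf H=f^\circ_{\boldsymbol\rho\boldsymbol\rho}$ and $-\partial f/\partial T_\alpha=s_\alpha^\circ$. In the coordinates $T_m$ and $(T_\alpha-T_m)$, the temperature Hessian has diagonal blocks $f^\circ_{\theta\theta}<0$ and $-\ell\,\mathrm{Id}$. Its off-diagonal block does not depend on $\ell$. For large $\ell$, (2.2) thus holds on any given compact set.

Hence $\sum\rho_\alpha Q_\alpha=0$ is the only restriction on the heats of transport. In particular, no valid reduction of (2.1) can be written in terms of $f^\circ$ and the transport coefficients alone. The functions $s_\alpha^\circ$, whose presence was regarded in [1] as a lack of closure, are exactly the additional information needed.

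### 6.3 Bulk viscosity

The same functions determine $\eta$. Isentropic compression at fixed composition is generated by

$$\mathcal A=\sum_\beta\rho_\beta\frac{\partial}{\partial\rho_\beta}+\frac{\theta b}{c_V}\frac\partial{\partial\theta},$$

and (3.1) gives $\rho_\alpha\mathcal A(s^\circ_\alpha/\rho_\alpha)=-g_\alpha$. Therefore

$$\eta=\theta\,g\cdot\mathsf K^+g,\qquad g_\alpha=-\rho_\alpha\,\mathcal A\Big(\hat s_\alpha+\frac{Q_\alpha}\theta\Big).\tag{6.3}$$

Within this theory, the equation of state, the heats of transport and the heat exchange coefficients determine the bulk viscosity. It vanishes exactly when isentropic compression leaves every transported entropy $\hat s_\alpha+Q_\alpha/\theta$ unchanged.

### 6.4 Example: regular binary solution

Take the free energy of [1, Sec. 5.2]: two ideal gases with the interaction $(\kappa_aT_a+\kappa_bT_b)\,n_an_b/n$. Here $n_\alpha$ are number densities, $n=n_a+n_b$ and $x_\alpha=n_\alpha/n$. With $\kappa=\kappa_a+\kappa_b$, stability means $2\kappa x_ax_b<k_B$.

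Per particle, the interaction adds $\theta\kappa x_b^2$ to $\mu_a^\circ$, adds $-\kappa x_b^2$ to $\hat s_a$, and adds $-\kappa_ax_b$ to $s_a^\circ/n_a$. The ideal parts cancel in (6.2), so

$$Q_a=\theta x_b(\kappa_bx_b-\kappa_ax_a),\qquad \Big(\frac{\partial\mu^\circ_a}{\partial x_a}\Big)_{\theta,p}=\frac{\theta}{x_a}(k_B-2\kappa x_ax_b).$$

The Soret coefficient, defined by $\nabla x_a=-S_T\,x_ax_b\nabla\theta$, is

$$S_T=\frac{\kappa_bx_b-\kappa_ax_a}{\theta\,(k_B-2\kappa x_ax_b)} .\tag{6.4}$$

If $\kappa_a\kappa_b>0$, its numerator changes sign at $x_a=\kappa_b/\kappa$.

The interaction entropy does not depend on $\theta$ and is homogeneous of degree one in the densities. It therefore drops out of (3.1), and

$$\eta=\frac{\theta k_B^2}{K_{ab}}\Big(n_a-\frac{c_a}{c_V}\,n\Big)^2 .$$

## 7 Discussion and Conclusion

We have shown that the non-isothermal Maxwell–Stefan equations (3.4), (3.6) and the dusty gas equations (4.1) approximate the multi-temperature dynamics with the sharp error $O(\tau^2)$. The number of constituents, the stable free energy and the size of the smooth inhomogeneities are arbitrary. The theorem constructs the detailed solution, and it does not need the additivity assumed in [4, 5].

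The theorem also clarifies the proposals of [1]. It confirms the force–flux relation of the dusty gas. In the one-momentum model it selects the drift law (3.4a) and includes the bulk viscosity (3.5). The separate temperatures leave two traces on the reduced level, the heats of transport and the bulk viscosity, which are connected by (6.3).

The result is limited to smooth periodic solutions away from vacuum, finite intervals of the time $\omega t$, and positive partial conductivities. Magnetic fields, walls and the zero-momentum limit without dust are not covered. Model (2.1) also lacks the viscous stresses, reactions and collisional thermal diffusion included in [11]. Section 6 therefore describes only those parts of the Soret effect and of the bulk viscosity that come from the partition of entropy.

## Appendix A. Absence of a Friedrichs symmetrizer

Freeze the coefficients of the first-order part of (2.1) in a free mixture. Perturbations that leave every $s_\alpha/\rho_\alpha$ unchanged form a subspace invariant under the symbol $A(\xi)$, for all $\xi$. On it,

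$$A(\xi)(r,\mathbf u)=\big((\mathbf v_\alpha\cdot\xi)r_\alpha+\rho_\alpha\,\xi\cdot\mathbf u_\alpha,\ \ (\mathbf v_\alpha\cdot\xi)\mathbf u_\alpha+(\mathsf Pr)_\alpha\,\xi\big)_\alpha,$$

where $\mathsf P>0$ is the Hessian of $\varepsilon$ in the densities at fixed specific entropies. Let the velocities be pairwise distinct and close to each other. Suppose that one scalar product makes all $A(\xi)$ symmetric.

The subspaces $\{r=0,\ \mathbf u_\alpha\perp\xi\}$ and $\{\mathbf u_\alpha\parallel\xi\}$ are invariant. Their spectra are disjoint, because the sound speeds are positive and the relative velocities are small. They are therefore orthogonal. Varying $\xi$ shows that all density perturbations are orthogonal to all velocity perturbations.

The two blocks of the scalar product must then commute with $\operatorname{diag}(\mathbf v_\alpha\cdot\xi)$, so they do not couple different constituents. Finally, test the symmetry on a density perturbation of constituent $\beta$ and the velocity perturbation $\mathbf u_\alpha=\xi$, with $\alpha\ne\beta$. This gives $\mathsf P_{\alpha\beta}=0$.

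Thus, unless $\mathsf P$ is diagonal, there are states arbitrarily close to $z=0$ at which no Friedrichs symmetrizer exists.

## Appendix B. Smooth solutions of the reduced models

System (4.1) is parabolic and does not contain $\tau$. It has a smooth local solution for smooth data [18, 19], and the theorem applies for every $t_*$ below the lifespan of that solution.

For (3.6) we need bounds uniform in $\tau$. We use a normal form of Kawashima–Shizuta type. Put

$$\hat y=(\rho_1,\dots,\rho_N,s^\circ)/\rho,\qquad \Theta=(\mu_1^\circ-\mu_0^\circ,\dots,\mu_N^\circ-\mu_0^\circ,\theta).$$

By (2.2) and the convexity of $\mathcal O$, $(\rho,\Theta)$ are coordinates. In them $p^\circ_\rho>0$, and $\mathsf M=\partial\hat y/\partial\Theta$ is symmetric and positive definite. The Gibbs relation

$$d(\varepsilon^\circ/\rho-\Theta\cdot\hat y)=p^\circ\rho^{-2}d\rho-\hat y\cdot d\Theta$$

gives $\partial\hat y/\partial\rho=-p^\circ_\Theta/\rho^2$. For $W=(\rho,\mathbf v,\Theta)$, equations (3.6) and (3.7) become

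$$\begin{aligned}\rho^{-1}p^\circ_\rho\,D\rho+p^\circ_\rho\operatorname{div}\mathbf v&=0,\\ \rho D\mathbf v+p^\circ_\rho\nabla\rho+p^\circ_\Theta\cdot\nabla\Theta&=\tau\nabla(\eta\operatorname{div}\mathbf v)-\textstyle\sum_\alpha q_\alpha\rho_\alpha\nabla\varphi,\\ \rho\,\mathsf M\,D\Theta+p^\circ_\Theta\operatorname{div}\mathbf v&=\tau\mathsf L\Delta\Theta+\tau\mathcal F(W,\nabla W,\nabla\varphi),\end{aligned}$$

with smooth $\mathcal F$. The left-hand side is symmetric hyperbolic.

Perform the usual $H^m$ estimate with $m=2k+20$. Constants may depend on $\|W\|_m$ and on a compact set of states, but not on $\tau\le1$. The left-hand side and the electric force give bounded contributions. After one integration by parts, the right-hand side of the last equation contributes at most $\tau(-c\|\nabla\Theta\|_m^2+C\|\nabla\Theta\|_m+C)\le C$.

Only the viscosity needs care, since $\eta$ may vanish. By (3.5) it is a sum of squares of smooth functions, so $|\partial\eta/\partial W|\le C\sqrt\eta$. For $|\gamma|\le m$, Leibniz's rule then gives

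$$\partial^\gamma(\eta\operatorname{div}\mathbf v)=\eta\operatorname{div}\partial^\gamma\mathbf v+\sqrt\eta\,a_\gamma+a'_\gamma,\qquad\|a_\gamma\|_0+\|a'_\gamma\|_1\le C .$$

Indeed, apart from the leading term, every term containing $m$ derivatives of $W$ in one factor also contains the factor $\partial\eta/\partial W$.

Put $\mathcal V^2=\sum_\gamma\|\sqrt\eta\operatorname{div}\partial^\gamma\mathbf v\|_0^2$, so that $\|\eta\operatorname{div}\mathbf v\|_m\le C(1+\mathcal V)$. Integrate the first two terms by parts, and estimate $\nabla a'_\gamma$ and the commutator with $1/\rho$ directly. The viscous contribution is at most $\tau(-c\mathcal V^2+C\mathcal V+C)\le C$.

Hence $\|W\|_m$ stays bounded on a time interval independent of $\tau$. The estimate is unaffected by adding $\nu\Delta W$, so the solution is constructed as in Section 5.5. The equations then bound its space-time derivatives up to order $k+8$, as the theorem requires.
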